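# A short proof of the El Khoury–Kustin theorem on quadratically presented Gorenstein ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Khoury and Kustin expressed the alternating presentation matrix of a quadratically presented grade three Gorenstein ideal $J\subset k[x,y,z]$, with weak Lefschetz element $x$, in terms of its Macaulay inverse system. Their proof rests on an explicit resolution of $J:x$ constructed in two earlier papers. We give a short, self-contained proof of the whole theorem, including that resolution, over any field. We write down the monomial relations that hold modulo $x$ and lift them by one matrix computation. The same argument resolves $R/J$ when $J$ is not quadratically presented.

## 1. The theorem

Let $k$ be a field, $R=k[x,y,z]$ and $S=k[y,z]=R/xR$. A bar means "set $x=0$". Fix $n\ge1$ and a linear functional $\Phi:R_{2n-1}\to k$. Extend $\Phi$ by zero in the other degrees, and apply it to matrices entrywise. Put
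$$J=\operatorname{ann}\Phi=\{h\in R:\Phi(hR)=0\},\qquad I=\operatorname{ann}(x\Phi)=J:x .$$
Both ideals contain $(x,y,z)^{2n}$.

**Hypothesis.** We assume that $J_{n-1}=0$ and that $x$ is a weak Lefschetz element on $R/J$. The latter means that each map $x:(R/J)_d\to(R/J)_{d+1}$ is injective or surjective.

Let $m$ be the row of monomials of $R_{n-1}$, in lexicographic order with $x>y>z$. Set
$$s=(y^{n-1},y^{n-2}z,\dots,z^{n-1}),\qquad w=(y^n,y^{n-1}z,\dots,z^n),$$
$$p=\Phi(x\,m^Tm),\qquad r=\Phi(m^Tw).$$

By the definition of $J$, the functional $\Phi$ pairs $(R/J)_{n-1}=R_{n-1}$ perfectly with $(R/J)_n$. These spaces therefore have equal dimension, and multiplication by $x$ is a bijection between them. Hence **the symmetric matrix $p$ is invertible**. Equivalently $I_{n-1}=0$, and so $I_d=J_d=0$ for all $d<n$. This is our only use of the hypothesis.

Let $E$ be the $0$–$1$ matrix with $mE=s$; it selects the last $n$ columns. Define the $n\times(n+1)$ matrices
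$$Y=[\,1_n\mid 0\,],\qquad Z=[\,0\mid 1_n\,],\qquad L=zY-yZ .$$
Then
$$\bar m=sE^T,\qquad ys=wY^T,\qquad zs=wZ^T,\qquad wL^T=0. \tag{1}$$

The following are the matrices of [3, Theorems 3.1 and 4.2]. Deletions and insertions of rows and columns are written as products with $E,Y,Z$, and our $L$ is called $B_2$ there.
$$A_0=Yr^Tp^{-1}rZ^T,\qquad B_0=r^Tp^{-1}E,\qquad D_0=Y^TE^Tp^{-1}EZ,$$
$$A'=A_0-A_0^T,\qquad B=L+x(YB_0Z-ZB_0Y),\qquad D=x(D_0-D_0^T),$$
$$b_2=\begin{bmatrix}xA'&B\\-B^T&D\end{bmatrix}.$$

For an alternating matrix $M$ of odd size, let $\operatorname{pf}(M)$ be its row of signed maximal order Pfaffians. An ideal is *linearly* (*quadratically*) *presented* if the entries of its minimal homogeneous presentation matrix are linear (quadratic) forms.

**Theorem** (El Khoury–Kustin [3, Theorem 4.2], stated there for even $n$).

**(a)** *$I$ is a linearly presented grade three Gorenstein ideal. With $b_1=\operatorname{pf}(b_2)$, the minimal homogeneous resolution of $R/I$ is*
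$$0\to R(-2n-1)\xrightarrow{b_1^T}R(-n-1)^{2n+1}\xrightarrow{b_2}R(-n)^{2n+1}\xrightarrow{b_1}R .$$

**(b)** *The last $n+1$ entries of $b_1$ are part of a minimal generating set of $J$.*

**(c)** *$J$ is quadratically presented if and only if $A'$ is invertible.*

**(d)** *In that case the last $n+1$ entries of $b_1$ generate $J$. With*
$$c_2=B^T(A')^{-1}B+xD,\qquad c_1=\operatorname{pf}(c_2),$$
*the minimal homogeneous resolution of $R/J$ is*
$$0\to R(-2n-2)\xrightarrow{c_1^T}R(-n-2)^{n+1}\xrightarrow{c_2}R(-n)^{n+1}\xrightarrow{c_1}R .$$

### Previous work

Buchsbaum and Eisenbud [5] proved that every grade three Gorenstein ideal has an alternating presentation matrix. The point of the theorem is the explicit formula. The only earlier proof that I know runs through three papers.

- In [1], a resolution for the linearly presented case is extracted from a mapping cone of complexes of Schur and Weyl modules.
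- In [2], an explicit complex over a generic coefficient ring is identified with that resolution after a determinant is inverted.
- In [3], this complex is replaced by an isomorphic one and translated into matrices, which gives (a). Part (d) then uses a Pfaffian computation over $R[1/x]$, a grade estimate, the Buchsbaum–Eisenbud acyclicity theorem, and a comparison of inverse systems.

I borrow the generators (2) below from [2, 3]. The simple shape of the resolution modulo $x$ was observed by El Khoury and Kustin, who call it the *skeleton* [4]. The kernel and cokernel of a Lefschetz element have also been used to bound Betti numbers; see [7].

### What is new

The contribution is the proof. We identify $I/J$ directly with a module of dual monomials in $y,z$. This gives the generators of both ideals and their relations modulo $x$. A single computation lifts all the relations and produces $b_2$. Exactness then follows by dividing by $x$ and inducting on degree.

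No result of [1–4] is used, and neither is a structure theorem or an acyclicity criterion. Besides linear algebra and unique factorization, we need only two textbook facts about an alternating matrix $M$ of size $2q+1$ over a domain: $M\operatorname{pf}(M)^T=0$, and $\operatorname{pf}(M)\ne0$ if $M$ has rank $2q$.

The proof also gives an explicit resolution of $R/J$ when $A'$ is singular, in particular for odd $n$ (Section 4).

## 2. Two elementary lemmas

Both lemmas are standard; we include proofs for completeness. We index the entries of $s$ and $w$, and standard basis vectors $e_i$, starting from $0$.

Let $W=\bigoplus_{d<n}\operatorname{Hom}_k(S_d,k)$, regarded as the functionals on $S$ that vanish in degrees $\ge n$. It is an $S$-module by $(t\varphi)(t')=\varphi(tt')$. For a monomial $\mu$, write $\mu^*$ for the functional "coefficient of $\mu$".

**Lemma 1.** *Over $S$ the following hold.*

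1. *$L$ has rank $n$, $\ker L=Sw^T$, and $\ker w=\operatorname{im}L^T$.*
2. *The map $S^n\to W$, $e_i\mapsto s_i^*$, is onto and has kernel $\operatorname{im}L$.*

*Proof.* 1. The first $n$ columns of $L$ have determinant $z^n$, so $\ker L$ has rank one. It contains $w^T$, whose entries have no common factor, so it equals $Sw^T$.

The columns of $L^T$ are the relations $ze_i-ye_{i+1}$ on $w$. If $w\beta=0$, then $y$ divides $\beta_n$, and subtracting a multiple of the last column makes $\beta_n=0$. Divide the equation $w\beta=0$ by $y$ and induct on $n$.

2. Put $e_j=0$ for $j\notin\{0,\dots,n-1\}$. The columns of $L$ are $ze_j-ye_{j-1}$ for $0\le j\le n$, and they map to zero in $W$. These relations show that $\operatorname{coker}L$ is spanned over $k$ by the elements $y^de_i$, and that $y^de_i=z^de_{i+d}=0$ when $i+d\ge n$. The elements with $i+d<n$ map to the functionals $(y^{n-1-i-d}z^i)^*$, which form a basis of $W$. Hence $\operatorname{coker}L\to W$ is bijective. ∎

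**Lemma 2.** *Let $M$ be an alternating matrix of size $2q+1$ over $R$. Let $\eta$ be a row whose entries generate an ideal containing a power of $(x,y,z)$. If $\ker\eta=\operatorname{im}M$, then*
$$0\to R\xrightarrow{\eta^T}R^{2q+1}\xrightarrow{M}R^{2q+1}\xrightarrow{\eta}R$$
*is exact. If, in addition, the entries of $M$ are forms of degree $e$ and those of $\eta$ are forms of degree $qe$, then $\operatorname{pf}(M)=\lambda\eta$ for some $\lambda\in k^\times$.*

*Proof.* Since $\operatorname{im}M=\ker\eta$ has rank $2q$, the kernel of $M$ has rank one. It contains $\eta^T$, because $M\eta^T=-(\eta M)^T=0$. The entries of $\eta$ have no common factor, so $\ker M=R\eta^T$. This proves exactness.

The nonzero vector $\operatorname{pf}(M)^T$ also lies in $\ker M$, so $\operatorname{pf}(M)=\lambda\eta$ with $0\ne\lambda\in R$. Comparing degrees gives $\lambda\in k^\times$. ∎

## 3. Proof of the theorem

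### Step 1. Generators

Define rows of forms of degree $n$, of lengths $n$, $n+1$ and $2n+1$:
$$f=x\,mp^{-1}E,\qquad g=w-x\,mp^{-1}r,\qquad \gamma=[\,f\mid g\,]. \tag{2}$$
By the definitions of $p$ and $r$,
$$\Phi(m^Tf)=E,\qquad \Phi(m^Tg)=0,\qquad \bar f=0,\qquad \bar g=w. \tag{3}$$
Thus the entries of $g$ lie in $J$. Also $\Phi(tf_i)$ is the coefficient of $s_i$ in $t$, for every $t\in R$. This coefficient vanishes when $t\in xR$, so $f_i\in I$.

For $h\in I$, the functional $t\mapsto\Phi(th)$ kills $xR$. It also vanishes in degrees $\ge n$, since $I$ is zero in degrees $<n$. We obtain an $R$-linear map $I\to W$ that has kernel $J$ and sends $f_i$ to $s_i^*$. Lemma 1(2) now gives, for $\alpha\in R^n$,
$$I=(f)+J,\qquad\text{and}\qquad f\alpha\in J\iff\bar\alpha\in LS^{n+1}. \tag{4}$$

If $h\in J$, then $\bar h\in(y,z)^n$, say $\bar h=w\beta$. So $h-g\beta\in J\cap xR=xI$. Hence $J=(g)+xI$, and (4) gives $I=(f,g)+xI$. Induction on degree yields
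$$I=(f,g),\qquad J=(xf,g). \tag{5}$$

Finally, define a linear map $\kappa:R_n\to k^{2n+1}$ by
$$\kappa(h)=\begin{bmatrix}\Phi(s^Th)\\ \text{coordinates of $\bar h$ in the basis }w\end{bmatrix}.$$
Applied to a row of forms, $\kappa$ gives a matrix with one column for each form. By (3), $\kappa(\gamma)$ is the identity matrix. So, by (5), the entries of $\gamma$ form a basis of $I_n$, and
$$h=\gamma\,\kappa(h)\qquad\text{for all }h\in I_n. \tag{6}$$

### Step 2. Lifting the relations: $\gamma b_2=0$

Put
$$K=\begin{bmatrix}0&L\\-L^T&0\end{bmatrix},\qquad P_y=[\,rY^T\mid EY\,],\qquad P_z=[\,rZ^T\mid EZ\,].$$
By (1), we have $\Phi(s^Tym)=Yr^T$ and $y\bar m=wY^TE^T$, and likewise for $z$. In other words,
$$\kappa(ym)=P_y^T,\qquad\kappa(zm)=P_z^T. \tag{7}$$
Block multiplication gives
$$P_y^Tp^{-1}P_z=\begin{bmatrix}A_0&YB_0Z\\(ZB_0Y)^T&D_0\end{bmatrix},$$
so the definition of $b_2$ reads
$$b_2=K+x\,\bigl(P_y^Tp^{-1}P_z-P_z^Tp^{-1}P_y\bigr). \tag{8}$$

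By (2) and $wL^T=0$,
$$\gamma K=[\,-gL^T\mid fL\,]=x\,mp^{-1}[\,rL^T\mid EL\,]=xG,$$
where
$$G=(zm)\,p^{-1}P_y-(ym)\,p^{-1}P_z .$$
The entries of $gL^T$ lie in $J$, and so do those of $fL$, by (4). Hence the entries of $G$ lie in $(J:x)_n=I_n$. By (6) and (7),
$$\gamma K=x\gamma\,\kappa(G)=x\gamma\,\bigl(P_z^Tp^{-1}P_y-P_y^Tp^{-1}P_z\bigr).$$
In view of (8), this says that $\gamma b_2=0$.

### Step 3. There are no other relations; parts (a) and (b)

Let $f\alpha+g\beta=0$ be a homogeneous relation. Then $f\alpha\in J$, so $\bar\alpha=Lv$ by (4). Setting $x=0$ gives $w\bar\beta=0$, so $\bar\beta=-L^Tu$ by Lemma 1(1). We may take $u$ and $v$ homogeneous, of degree one less than $\alpha$ and $\beta$. Since $\bar b_2=K$, the relation
$$\begin{bmatrix}\alpha\\ \beta\end{bmatrix}-b_2\begin{bmatrix}u\\ v\end{bmatrix}$$
is divisible by $x$. The quotient is a relation of smaller degree. By induction on degree,
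$$\ker\gamma=\operatorname{im}b_2. \tag{9}$$

Lemma 2, with $q=n$ and $e=1$, shows that $b_1=\lambda\gamma$ for some $\lambda\in k^\times$ and that the complex in (a) resolves $R/I$. It is minimal because all entries have positive degree. The ideal $I$ has grade three because $R/I$ is Artinian, and it is Gorenstein because the last module has rank one. This proves **(a)**.

The last $n+1$ entries of $b_1$ form the row $\lambda g$. They are linearly independent elements of $J_n$, and $J$ is zero in lower degrees. This proves **(b)**.

### Step 4. The relations of $J$; parts (c) and (d)

Put
$$C=\begin{bmatrix}A'&B\\-B^T&xD\end{bmatrix},\qquad X=\begin{bmatrix}x1_n&0\\0&1_{n+1}\end{bmatrix},\qquad X'=\begin{bmatrix}1_n&0\\0&x1_{n+1}\end{bmatrix}.$$
Then $XC=b_2X'$ and $\gamma X=[\,xf\mid g\,]$. We claim that
$$\ker[\,xf\mid g\,]=\operatorname{im}C. \tag{10}$$

First, $\gamma XC=\gamma b_2X'=0$. Conversely, suppose that $\gamma X\sigma=0$. By (9), $X\sigma=b_2\binom uv$ for some $u,v$. The upper block of this equation gives $L\bar v=0$, so $\bar v=tw^T$ for some $t\in S$, by Lemma 1(1). Subtracting $t\gamma^T\in\ker b_2$ from $\binom uv$, we may assume that $v=xv'$. Then
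$$X\sigma=b_2X'\binom u{v'}=XC\binom u{v'},$$
and cancelling $X$ proves (10).

*Suppose that $A'$ is singular.* Choose $0\ne u\in k^n$ with $A'u=0$. The first block column of $C$ gives $gB^Tu=0$. The vector $B^Tu$ is nonzero, since modulo $x$ it equals $L^Tu\neq0$. By (b), it is a relation with linear coefficients among members of a minimal generating set of $J$. For a quadratically presented ideal, all such relations have coefficients in $(x,y,z)^2$. Hence $J$ is not quadratically presented.

*Suppose that $A'$ is invertible.* Then $n$ is even, because $A'$ is alternating. The first block column of $C$ gives $xf=gB^T(A')^{-1}$, so $J=(g)$ by (5). By (10), $g\beta=0$ if and only if there are $u,v$ with
$$0=A'u+Bv,\qquad \beta=-B^Tu+xDv.$$
Eliminating $u$ turns this into $\beta=c_2v$. Thus $\ker g=\operatorname{im}c_2$.

The entries of $c_2$ are quadratic forms. The matrix $c_2$ is alternating in every characteristic, since $c_2=xD-Q^TA'Q$ with $Q=(A')^{-1}B$. Lemma 2, with $q=n/2$ and $e=2$, shows that $c_1$ is a nonzero scalar multiple of $g$ and that the complex in (d) resolves $R/J$. All entries have positive degree, so this resolution is minimal and $J$ is quadratically presented. This proves **(c)** and **(d)**. ∎

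## 4. A by-product

Statement (10) holds whatever the rank of $A'$, which gives the following extension.

**Corollary.** *Under the hypothesis of Section 1, put $\eta=[\,xf\mid g\,]$. Then*
$$0\to R(-2n-2)\xrightarrow{\eta^T}
\begin{matrix}R(-n-1)^n\\ \oplus\\ R(-n-2)^{n+1}\end{matrix}
\xrightarrow{\ C\ }
\begin{matrix}R(-n-1)^n\\ \oplus\\ R(-n)^{n+1}\end{matrix}
\xrightarrow{\ \eta\ }R$$
*is a homogeneous free resolution of $R/J$. The graded Betti numbers of $R/J$ are*
$$\beta_{0,0}=\beta_{3,2n+2}=1,\qquad \beta_{1,n}=\beta_{2,n+2}=n+1,\qquad \beta_{1,n+1}=\beta_{2,n+1}=n-\operatorname{rank}A',$$
*and all others are zero.*

*Proof.* Exactness follows from (5), (10) and Lemma 2. After tensoring with $k$, every block of every differential vanishes, except possibly $A'$. ∎

The shape of this Betti table was known from the theory of compressed algebras; see [6] and [3, Section 5]. The corollary supplies explicit maps and identifies the one undetermined entry as the corank of $A'$.

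## References

1. S. El Khoury and A. R. Kustin, *Artinian Gorenstein algebras with linear resolutions*, J. Algebra **420** (2014), 402–474; arXiv:1306.2523.
2. S. El Khoury and A. R. Kustin, *The explicit minimal resolution constructed from a Macaulay inverse system*, J. Algebra **440** (2015), 145–186; arXiv:1408.6717.
3. S. El Khoury and A. R. Kustin, *Quadratically presented Gorenstein ideals*, arXiv:2206.09473. Published as *Quadratically presented grade three Gorenstein ideals*, J. Algebra **622** (2023), 258–290. Theorem and section numbers refer to the arXiv version.
4. S. El Khoury and A. R. Kustin, *The structure of Gorenstein-linear resolutions of Artinian algebras*, J. Algebra **453** (2016), 492–560; arXiv:1408.6733.
5. D. A. Buchsbaum and D. Eisenbud, *Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3*, Amer. J. Math. **99** (1977), 447–485.
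6. M. Boij, *Betti numbers of compressed level algebras*, J. Pure Appl. Algebra **134** (1999), 111–131.
7. T. Harima, J. Migliore, U. Nagel and J. Watanabe, *The weak and strong Lefschetz properties for Artinian $K$-algebras*, J. Algebra **262** (2003), 99–126; arXiv:math/0208201.
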